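\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
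\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gr}{Gr}

\title[Reduced zeta functions and Hilbert series]{Reduced zeta functions of nilpotent Lie rings\\ need not be Hilbert series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper disproves Voll's Hilbert Series Conjecture, which predicts that the reduced subalgebra zeta function of a nilpotent algebra is the Hilbert series of a graded Gorenstein algebra.

We construct nilpotent Lie rings of class two whose reduced zeta functions have all but finitely many coefficients negative. The same happens in every higher class, and for commutative associative nilpotent rings. So the conjecture cannot be repaired by weakening the Gorenstein condition or by ignoring finitely many degrees.

Further examples include a Lie ring of class two and rank $14$ whose reduced zeta function begins $1+6T-7T^2$, and Lie rings whose first negative coefficient occurs in any prescribed degree greater than one.
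\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $L$ be a nilpotent Lie ring, or more generally a nilpotent ring which need not be associative, whose additive group is free of finite rank $d$. Let $\oo=\CC[[t]]$. The $\oo$-subalgebras of $L\otimes\oo$ of codimension $n$ over $\CC$ form a projective algebraic set. If $b_n(L)$ is its Euler characteristic, then
\[
R_L(T)=\sum_{n\geq 0}b_n(L)\,T^n
\]
is the \emph{reduced subalgebra zeta function} of $L$, introduced by Evseev \cite{Ev}. The Hilbert Series Conjecture of Voll (see \cite[\S1.4.1]{LMV}) asserts that there is a graded Gorenstein algebra, naturally associated with $L$, whose Hilbert series is $R_L(T)$. We will prove that this is false.

More precisely, we will write down Lie rings $L$ of class two for which
\[
b_n(L)\sim -C\,n^{d-1}\quad\text{as }n\to\infty,\qquad\text{with } C>0 .
\]
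The number $\lim_{T\to1}(1-T)^dR_L(T)$, which would be the multiplicity of the conjectural algebra, is then negative. These rings have large rank. A single negative coefficient is much easier to obtain, and it already appears in rank $14$.

Recall that the local subring zeta function of $L$ at a prime $p$, defined by Grunewald, Segal and Smith \cite{GSS}, counts the subrings of $p$-power index. Du Sautoy and Loeser \cite{dSL} defined a motivic version, and $R_L(T)$ is obtained from this by taking Euler characteristics. It gives a meaning to setting $p=1$ while keeping $T=p^{-s}$ fixed. Voll \cite{Vo} proved that almost all of the local zeta functions satisfy a functional equation, and at $p=1$ this takes the form of the symmetry of the Hilbert series of a Gorenstein algebra \cite{St}.

There has been other evidence for the conjecture. Evseev \cite{Ev} showed that, when $L$ has a suitable monomial basis, $R_L(T)$ counts the lattice points in a rational polyhedral cone, so that it is the Hilbert series of a semigroup ring. Very recently Lee, Maglione and Voll \cite{LMV} confirmed an analogue of the conjecture for a class of representations of forest quivers. In their setting the limit at $T=1$ is the volume of an order polytope.

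The idea of placing an algebraic variety inside the commutator forms of a Lie ring of class two goes back to du Sautoy \cite{dS}, who used an elliptic curve to show that local zeta functions can vary irregularly with $p$. For quiver Grassmannians, a negative Euler characteristic coming from a curve of higher genus was observed by Derksen, Weyman and Zelevinsky \cite[\S3]{DWZ}. Our examples in small degree use the same two ideas.

In large degree the coefficient $b_n(L)$ is a sum of many Euler characteristics of both signs, and the difficulty is to make the negative ones dominate. We use a Lie ring made from $m$ blocks which share a central plane $W$. It has a grading whose pieces have dimension at most two, and torus localisation, used as in \cite{Ev}, lets us compute one piece at a time. A block can contribute a double cover of the line $\PP(W)$ with two branch points. The fibre product of $m$ such covers, with disjoint branch loci, has Euler characteristic $2^m(2-m)$. A block can also contribute a family of conics with two singular members, and this has the opposite effect. Each block contains extra generators whose purpose is to give the first kind of contribution more weight than the second.

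The results are stated in \S\ref{sec:results}, and \S\ref{sec:euler} collects what we need about Euler characteristics of spaces of lattices. In \S\ref{sec:stages} we find an exact formula for the reduced zeta functions of our Lie rings. The main theorem is deduced from it in \S\ref{sec:large}. In \S\ref{sec:small} we compute the first coefficients for an arbitrary Lie ring of class two, and \S\ref{sec:examples} applies this to the smaller examples. The notation is listed at the end.

\section{Statement of results}\label{sec:results}

\subsection{Coefficients of large degree}

All rings are free of finite rank over $\ZZ$ and are not required to have an identity. Brackets of basis elements which are not listed, and do not follow from listed ones by antisymmetry, are zero.

\begin{defn}\label{def:L}
For integers $m,k\geq1$ let $L_{m,k}$ be the Lie ring with basis
\[
\bw,\ \bw',\qquad \bu_{j\alpha},\ \bv_{j\alpha},\qquad \bp_{ji},\ \bq_{ji},\ \bz_{ji\alpha}
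\qquad(1\leq j\leq m,\ \ 1\leq i\leq k,\ \ \alpha=1,2)
\]
and brackets
\[
[\bu_{j\alpha},\bv_{j\alpha}]=\bw_{j\alpha},\qquad
[\bp_{ji},\bu_{j\alpha}]=[\bq_{ji},\bv_{j\alpha}]=\bz_{ji\alpha},
\]
where $\bw_{j\alpha}=\bw+(2j+\alpha)\bw'$. The basis elements with first index $j$ form the $j$th \emph{block}.
\end{defn}

Every bracket is central, so the Jacobi identity holds and $L_{m,k}$ is nilpotent of class two. Its rank is $2+m(4k+4)$. No two of the $2m$ vectors $\bw_{j\alpha}$ are proportional.

\begin{thm}[Reduced zeta functions with almost all coefficients negative]\label{thm:main}
Let $L=L_{m,30}$, which has rank $d=124m+2$. If $m$ is sufficiently large then there is a real number $I_m<0$ such that
\[
b_n(L)=\frac{I_m}{(d-1)!}\,n^{d-1}+O(n^{d-2})\qquad\text{as }n\to\infty .
\]
In particular $b_n(L)<0$ for all but finitely many $n$, and $\lim_{T\to1^-}(1-T)^dR_L(T)=I_m<0$. Thus the Hilbert Series Conjecture is false.
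\end{thm}

\begin{cor}\label{cor:other}
For every $\kappa\geq2$ there is a nilpotent Lie ring $L$ of class $\kappa$ such that $b_n(L)<0$ for all but finitely many $n$. There is also a commutative associative ring $L$ with $L^3=0$ which has this property.
\end{cor}

\begin{rmk}
For these rings $R_L(T)$ is not the Hilbert series of any graded vector space. This remains true if finitely many coefficients are changed, or if only the degrees in an arithmetic progression are kept. So the conclusion does not depend on how the naturality in the conjecture is interpreted.
\end{rmk}

\subsection{Coefficients of small degree}

Now let $L$ be any nilpotent Lie ring of class two. Write $L_\CC=L\otimes\CC$ and $L_\CC'=[L_\CC,L_\CC]$. Each non-zero linear form $\varphi$ on $L'_\CC$ gives a non-zero alternating form $\varphi([\ ,\ ])$ on $L_\CC/L_\CC'$.

\begin{defn}\label{def:X}
Let $N=\dim L_\CC/L'_\CC$ and let $2r$ be the least rank of these alternating forms. Let $X_{\min}\subseteq\PP((L'_\CC)^*)$ be the closed subset on which the rank is $2r$.
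\end{defn}

\begin{thm}[The first coefficients for Lie rings of class two]\label{thm:small}
With this notation,
\[
b_n(L)=\binom{N+n-1}{n}\quad\text{for }0\leq n\leq r,\qquad
b_{r+1}(L)=\binom{N+r}{r+1}+2^r\chi(X_{\min}).
\]
\end{thm}

\begin{cor}\label{cor:small}
{\rm(i)} There is a Lie ring $L$ of class two and rank $14$ with
\[
R_L(T)=1+6T-7T^2+\cdots .
\]
{\rm(ii)} For every $r\geq1$ there is a Lie ring $L$ of class two with $b_n(L)>0$ for $n\leq r$ and $b_{r+1}(L)<0$.
\end{cor}

\begin{rmk}
The Euler characteristic defines $R_L(T)$ for every $L$, whether or not the numbers of subrings of $p$-power index are polynomials in $p$. In \S\ref{sec:lines} we give an example where the number of subrings of index $p^2$ is a polynomial in $p$ for all $p\geq11$, and this polynomial is negative at $p=1$. We do not claim that any of our examples has polynomial counts in all degrees.
\end{rmk}

\section{Euler characteristics of spaces of lattices}\label{sec:euler}

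We write $\chi$ for the Euler characteristic with compact supports of a constructible subset of a complex variety. If $f$ is a constructible function on $Y$, then $\int_Yf\,d\chi=\sum_a a\,\chi(f^{-1}(a))$. Power series in $T$ are integrated one coefficient at a time. We will use two standard facts.

\begin{enumerate}
\item[(E1)] If $\pi:Y\to Y'$ is a morphism, then the function $y'\mapsto\int_{\pi^{-1}(y')}f\,d\chi$ is constructible, and its integral over $Y'$ is $\int_Yf\,d\chi$ \cite{Mac,Vi}.
\item[(E2)] If an algebraic torus $S$ acts on $Y$, then $\chi(Y)=\chi(Y^S)$ \cite{BB}.
\end{enumerate}

For a finite-dimensional complex vector space $E$, a \emph{lattice} in $E_\oo=E\otimes\oo$ is an $\oo$-submodule of finite codimension over $\CC$. The lattices of codimension $n$ form a closed subset of a Grassmannian of subspaces of $E_\oo/t^nE_\oo$. The next lemma is the localisation argument of \cite{Ev}.

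\begin{lem}\label{lem:loc}
Suppose that $L_\CC=\bigoplus_\lambda L_\lambda$ is a grading by a free abelian group of finite rank. Then $b_n(L)$ is the Euler characteristic of the set of those subalgebras of codimension $n$ which have the form $\bigoplus_\lambda\Lambda_\lambda$, with $\Lambda_\lambda$ a lattice in $(L_\lambda)_\oo$.
\end{lem}

\begin{proof}
The grading defines an action of a torus on $L\otimes\oo$ by $\oo$-algebra automorphisms. A subalgebra is fixed exactly when it is graded, so (E2) applies.
\end{proof}

Most of our lattices will have rank two. Every lattice in $\oo^2$ has the form
\[
A=t^x\oo\, e+t^{x'}\oo^2,\qquad 0\leq x\leq x',
\]
where $e\in\oo^2$ is non-zero modulo $t$. We call $(x,x')$ the \emph{type} of $A$, and $e$ a \emph{direction} of $A$. The codimension of $A$ is $x+x'$. If $x=x'$ there is only one such lattice and $e$ is arbitrary. If $x<x'$ the lattices of type $(x,x')$ correspond bijectively to the classes of $e$ in $\PP^1(\oo/t^{x'-x})$.

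For $1\leq l'\leq l$, a fibre of $\PP^1(\oo/t^l)\to\PP^1(\oo/t^{l'})$ will be called a \emph{ball}. A ball is an affine space, so it has Euler characteristic $1$, and $\chi(\PP^1(\oo/t^l))=2$. Two balls are either nested or disjoint.

\begin{lem}\label{lem:sum}
Let $A,B\subseteq\oo^2$ be lattices with types $(x,x')$, $(y,y')$ and directions $e,f$. Let $p,q\geq0$ be integers. Then
\[
\int_{D\supseteq t^pA+t^qB}T^{\codim D}\,d\chi=\sum T^{z+z'},
\]
where $D$ runs over lattices in $\oo^2$, and the sum is over the integers $z,z'\geq0$ such that
\[
z\leq\min(p+x,q+y),\qquad z'\leq\min(p+x',q+y'),\qquad
\ord\det(e,f)\geq z'-\max(p+x,q+y).
\]
\end{lem}

\begin{proof}
By symmetry we may assume that $p+x\leq q+y$. Extend $e$ to a basis $e,e'$ of $\oo^2$. The coefficient of $e'$ in $f$ is a unit multiple of $\det(e,f)$. Therefore $t^pA+t^qB=t^{n_1}\oo e\oplus t^{n_2}\oo e'$, where
\[
n_1=p+x,\qquad n_2=\min\bigl(p+x',\ q+y',\ q+y+\ord\det(e,f)\bigr).
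\]
The torus which rescales $e$ and $e'$ acts on the lattices $D$ containing this one. Its fixed points are the lattices $t^z\oo e\oplus t^{z'}\oo e'$ with $0\leq z\leq n_1$ and $0\leq z'\leq n_2$. The result follows from (E2).
\end{proof}

We write $|a|$ for the sum of the coordinates of $a\in\RR^d_{\geq0}$. A function on $\RR^d_{\geq0}$ will be called \emph{polyhedral} if its value depends only on the signs (positive, negative or zero) of finitely many linear forms.

\begin{lem}\label{lem:count}
Let $\varepsilon$ be a polyhedral function on $\RR_{\geq0}^d$, with $d\geq2$, and let $I=\int\varepsilon(a)e^{-|a|}\,da$, taken with respect to Lebesgue measure. Then
\[
\sum_{a\in\ZZ_{\geq0}^d,\ |a|=n}\varepsilon(a)=\frac{I}{(d-1)!}\,n^{d-1}+O(n^{d-2}).
\]
\end{lem}

\begin{proof}
By linearity we may assume that $\varepsilon$ is the indicator function of a convex cone defined by finitely many linear equations and inequalities. Forget the last coordinate. The slice $|a|=1$ of the cone then becomes a bounded convex set in $\RR^{d-1}$, of volume $v$ say. The sum counts the integer points in the $n$th dilate of this set, so it is $vn^{d-1}+O(n^{d-2})$. On the other hand $I=v\int_0^\infty\rho^{d-1}e^{-\rho}\,d\rho=(d-1)!\,v$.
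\end{proof}

\section{Integrating in stages}\label{sec:stages}

In this section $L=L_{m,k}$. We will express $b_n(L)$ as a sum of the kind in Lemma \ref{lem:count}.

\subsection{The grading}

Let $W$, $U_j$, $V_j$ and $Z_{ji}$ be the planes in $L_\CC$ spanned by $\bw$ and $\bw'$, by the $\bu_{j\alpha}$, by the $\bv_{j\alpha}$ and by the $\bz_{ji\alpha}$ respectively. The given bases identify each of $U_j$, $V_j$ and $Z_{ji}$ with $\CC^2$. Grade $L_\CC$ by the free abelian group on symbols $\omega,\xi_j,\zeta_{ji}$ as follows:
\[
\begin{array}{c|cccccc}
\text{subspace}&W&U_j&V_j&Z_{ji}&\CC\bp_{ji}&\CC\bq_{ji}\\ \hline
\text{degree}&\omega&\xi_j&\omega-\xi_j&\zeta_{ji}&\zeta_{ji}-\xi_j&\zeta_{ji}-\omega+\xi_j
\end{array}
\]
These degrees are distinct and are compatible with the brackets. A graded subalgebra of finite codimension therefore consists of lattices
\[
M\subseteq W_\oo,\qquad A_j\subseteq (U_j)_\oo,\qquad B_j\subseteq (V_j)_\oo,\qquad D_{ji}\subseteq (Z_{ji})_\oo,\qquad
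t^{p_{ji}}\oo\,\bp_{ji},\qquad t^{q_{ji}}\oo\,\bq_{ji},
\]
subject to the conditions
\begin{equation}\label{eq:conditions}
[A_j,B_j]\subseteq M,\qquad t^{p_{ji}}A_j+t^{q_{ji}}B_j\subseteq D_{ji}.
\end{equation}

We first integrate over the $D_{ji}$, using Lemma \ref{lem:sum}. The following definition records the outcome for one block.

\begin{defn}\label{def:C}
Let $\cC\subseteq\RR_{\geq0}^{4k+4}$ be the cone of vectors
\[
a=\bigl(x,x',y,y',(p_i,q_i,z_i,z_i')_{1\leq i\leq k}\bigr)
\]
such that $x\leq x'$, $y\leq y'$ and, for every $i$,
\[
z_i\leq\min(p_i+x,q_i+y),\qquad z_i'\leq\min(p_i+x',q_i+y').
\]
For $a\in\cC$ put
\[
\theta=\max_i\bigl(z_i'-\max(p_i+x,q_i+y)\bigr),\qquad h=x+y,\qquad h'=\min(x+y',x'+y).
\]
Let $\cC_\ZZ$ be the set of integer points of $\cC$. For $a\in\cC_\ZZ$ let $Y_a$ be the set of pairs $(A,B)$ of lattices in $\oo^2$, of types $(x,x')$ and $(y,y')$, whose directions satisfy $\ord\det(e,f)\geq\theta$.
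\end{defn}

The last condition is vacuous if $\theta\leq0$. It does not depend on the choice of directions, because $\theta\leq\min(x'-x,y'-y)=h'-h$.

For a lattice $M\subseteq W_\oo$ let
\[
\gamma_j(a;M)=\chi\{(A,B)\in Y_a : [A,B]\subseteq M\},
\]
where the bracket is that of $U_j$ with $V_j$. By Lemma \ref{lem:loc}, \eqref{eq:conditions}, Lemma \ref{lem:sum} and (E1),
\begin{equation}\label{eq:stage1}
R_L(T)=\sum_{a_1,\dots,a_m\in\cC_\ZZ}T^{|a_1|+\dots+|a_m|}\int_M T^{\codim M}\prod_{j=1}^m\gamma_j(a_j;M)\,d\chi .
\end{equation}

\subsection{One block}

Let $\cS_{c,s}$ be the set of lattices of type $(c,s)$ in $W_\oo$. Any $M\in\cS_{c,s}$ can be written as
\[
M=\{w\in t^cW_\oo:\varphi(w)\in t^s\oo\}
\]
for a surjective linear form $\varphi:W_\oo\to\oo$. We call $M$ \emph{ordinary for the $j$th block} if $\varphi$ can be chosen so that $\varphi(\bw_{j1})$ and $\varphi(\bw_{j2})$ are units.

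If $c=s$ then $\varphi$ is arbitrary, so $M$ is ordinary for every block. If $c<s$ then the kernel of $\varphi$ modulo $t$ is a line in $W$ determined by $M$. This line contains at most one of the vectors $\bw_{j\alpha}$, so $M$ is ordinary for all but at most one block.

For $a\in\cC$ let $\nu\in\{1,2,4\}$ be the number of distinct quadruples $(x_1,x_2,y_1,y_2)$ in which $(x_1,x_2)$ is a rearrangement of $(x,x')$ and $(y_1,y_2)$ is a rearrangement of $(y,y')$. For real numbers $0\leq c\leq s$ define $\gamma(a;c,s)$ by the table
\begin{equation}\label{eq:gamma}
\begin{array}{cl|cc}
&&\theta\leq0&\theta>0\\ \hline
\text{(a)}&s\leq h&\nu&2\\
\text{(b)}&c\leq h<s\leq h'&2&2\\
\text{(c)}&h<c\ \text{ and }\ s\leq h'&2&0\\
\text{(d)}&h'<s&0&0
\end{array}
\end{equation}
Exactly one of the four rows applies, since $h\leq h'$.

\begin{propn}\label{prop:ordinary}
If $a\in\cC_\ZZ$ and $M\in\cS_{c,s}$ is ordinary for the $j$th block, then $\gamma_j(a;M)=\gamma(a;c,s)$.
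\end{propn}

\begin{proof}
The bracket of $u=(u_1,u_2)$ with $v=(v_1,v_2)$ is $u_1v_1\bw_{j1}+u_2v_2\bw_{j2}$. Put
\[
\Phi(u,v)=\varphi([u,v])=\beta_1u_1v_1+\beta_2u_2v_2,
\]
where $\beta_1,\beta_2$ are units. Since $c\leq s$, we have $[u,v]\in M$ if and only if $\Phi(u,v)\in t^s\oo$ and $u_1v_1\in t^c\oo$. Apply this to generators of $A=t^x\oo e+t^{x'}\oo^2$ and $B=t^y\oo f+t^{y'}\oo^2$. The form $\Phi$ is unimodular, so $[A,B]\subseteq M$ if and only if
\begin{equation}\label{eq:three}
s\leq h',\qquad \ord\Phi(e,f)\geq s-h,\qquad \ord(e_1f_1)\geq c-h .
\end{equation}
This proves (d).

In case (a) the conditions \eqref{eq:three} always hold, and we must compute $\chi(Y_a)$. This is $\nu$ if $\theta\leq0$. If $\theta>0$, then $x<x'$ and $y<y'$. For each $e$ the possible $f$ form a ball, so $\chi(Y_a)=2$.

In cases (b) and (c) we have $0<s-h\leq\min(x'-x,y'-y)$. The second condition in \eqref{eq:three} says that $f$ and
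\[
e^\perp=(\beta_2e_2,-\beta_1e_1)
\]
define the same point of $\PP^1(\oo/t^{s-h})$. For each $e$ this confines $f$ to a ball. If $\theta>0$, then the definition of $Y_a$ confines $f$ to a second ball. So for each $e$ the admissible $f$ form a ball or the empty set. By (E1), it remains to find the Euler characteristic of the set of those $e\in\PP^1(\oo/t^{x'-x})$ for which an admissible $f$ exists.

In case (b) the third condition in \eqref{eq:three} is vacuous. If $\theta\leq0$ then every $e$ occurs, and we obtain $2$. If $\theta>0$ then the two balls meet exactly when
\begin{equation}\label{eq:isotropic}
\beta_1e_1^2+\beta_2e_2^2\equiv0\pmod{t^{\min(\theta,s-h)}}.
\end{equation}
This quadratic form is a product of two linear forms over $\oo$ which are independent modulo $t$. Its solutions therefore form two disjoint balls, and we again obtain $2$.

In case (c) we have $0<c-h\leq s-h$, so the third condition becomes $e_1e_2\equiv0\pmod{t^{c-h}}$. This defines two disjoint balls, which gives $2$ if $\theta\leq0$. No point of either ball satisfies \eqref{eq:isotropic} modulo $t$, so we obtain $0$ if $\theta>0$.
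\end{proof}

We will not need the individual values of $\gamma_j(a;M)$ at the other lattices $M$. Their total contribution can be found using a further torus, which acts when only one block is present.

Let $\sigma(a;c,s)$ be the number of distinct quadruples $(x_1,x_2,y_1,y_2)$ as above for which
\[
x_1+y_1\geq c,\qquad x_2+y_2\geq s .
\]
When $\theta>0$, only the quadruples $(x,x',y,y')$ and $(x',x,y',y)$ are allowed. Put
\begin{equation}\label{eq:delta}
\delta(a;c,s)=2\sigma(a;c,s)-2\gamma(a;c,s).
\end{equation}

\begin{propn}\label{prop:defect}
If $a\in\cC_\ZZ$ and $0\leq c<s$ are integers, then
\[
\int_{\cS_{c,s}}\bigl(\gamma_j(a;M)-\gamma(a;c,s)\bigr)\,d\chi=\delta(a;c,s).
\]
Moreover, for all $a\in\cC$ and all real $0\leq c\leq s$, we have
\[
\begin{array}{ll}
\delta=0&\text{in cases {\rm(a)} and {\rm(c)},}\\
\delta=2&\text{in case {\rm(b)} with }\theta\leq0,\\
\delta=-2&\text{in case {\rm(b)} with }\theta>0,\\
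0\leq\delta\leq8&\text{in case {\rm(d)}.}
\end{array}
\]
\end{propn}

\begin{proof}
By (E1), the integral of $\gamma_j(a;M)$ is the Euler characteristic of the set of triples $(M,A,B)\in\cS_{c,s}\times Y_a$ with $[A,B]\subseteq M$. Let $\GG_m$ act with weight $1$ on $\bu_{j1}$ and $\bv_{j1}$, with weight $2$ on $\bw_{j1}$, and trivially on $\bu_{j2}$, $\bv_{j2}$ and $\bw_{j2}$. This action respects the bracket of $U_j$ with $V_j$ and preserves $\ord\det(e,f)$, so it acts on the set of triples.

A triple is fixed when all three lattices are diagonal in these bases. There are two choices for $M$. For each of them there are $\sigma(a;c,s)$ choices for $(A,B)$, because when $\theta>0$ a diagonal pair lies in $Y_a$ exactly when its two directions lie on the same axis. Since $\chi(\cS_{c,s})=2$, the first assertion follows from (E2).

In case (a) every allowed quadruple satisfies the two inequalities, so $\sigma=\gamma$.

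In cases (b) and (c) there are four distinct quadruples. Both $(x,x',y',y)$ and $(x',x,y,y')$ satisfy the inequalities, since $s\leq h'$. The quadruple $(x',x,y',y)$ does not, since $h<s$. The quadruple $(x,x',y,y')$ satisfies them in case (b) but not in case (c). Thus $\sigma$ is $3$ or $1$ in case (b), and $2$ or $0$ in case (c), according as $\theta\leq0$ or $\theta>0$.

In case (d) we have $\gamma=0$ and $0\leq\sigma\leq4$.
\end{proof}

\subsection{All the blocks}

\begin{propn}\label{prop:formula}
For $L=L_{m,k}$ we have
\[
R_L(T)=\sum_{0\leq c\leq s}\ \sum_{a_1,\dots,a_m\in\cC_\ZZ}\varepsilon(c,s,a_1,\dots,a_m)\,T^{c+s+|a_1|+\dots+|a_m|},
\]
where $\varepsilon=\prod_j\gamma(a_j;c,s)$ if $c=s$, and
\[
\varepsilon=2\prod_{j=1}^m\gamma(a_j;c,s)+\sum_{j=1}^m\delta(a_j;c,s)\prod_{l\neq j}\gamma(a_l;c,s)\qquad\text{if }c<s .
\]
\end{propn}

\begin{proof}
We evaluate the integral in \eqref{eq:stage1} on each $\cS_{c,s}$. If $c=s$ this set is a point, and Proposition \ref{prop:ordinary} applies to every block.

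If $c<s$, write $\gamma_j(a_j;M)=\gamma(a_j;c,s)+\psi_j(M)$. By Proposition \ref{prop:ordinary}, $\psi_j(M)=0$ when $M$ is ordinary for the $j$th block. Hence $\psi_j\psi_l=0$ for $j\neq l$. Now expand the product and integrate, using $\chi(\cS_{c,s})=2$ and Proposition \ref{prop:defect}.
\end{proof}

For real numbers $0\leq c\leq s$ define the Lebesgue integrals
\begin{equation}\label{eq:GDelta}
G(c,s)=\int_\cC\gamma(a;c,s)\,e^{-|a|}\,da,\qquad
\Delta(c,s)=\int_\cC\delta(a;c,s)\,e^{-|a|}\,da .
\end{equation}

\begin{cor}\label{cor:asymptotic}
Let $d=2+m(4k+4)$. Then $b_n(L_{m,k})=I_m\,n^{d-1}/(d-1)!+O(n^{d-2})$, where
\begin{equation}\label{eq:Im}
I_m=\iint_{0\leq c\leq s}\bigl(2\,G^m+m\,G^{m-1}\Delta\bigr)\,e^{-c-s}\,dc\,ds .
\end{equation}
\end{cor}

\begin{proof}
The formulas for $\varepsilon$ make sense for real arguments. Extended by zero, they define a polyhedral function on $\RR^d_{\geq0}$. Apply Lemma \ref{lem:count}, and integrate over $a_1,\dots,a_m$ first.
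\end{proof}

\section{When the number of blocks is large}\label{sec:large}

We now fix $k$ and determine the sign of $I_m$ for large $m$ by Laplace's method. The integral \eqref{eq:Im} will concentrate near $c=s=0$, where it is governed by two constants $P$ and $Q$. These measure the parts of the cone $\cC$ on which $\theta\leq0$ and $\theta>0$.

For $x,y\geq0$ let $P(x,y)$ be the integral of $e^{-|a|}$, with respect to the other $4k+2$ coordinates, over those $a\in\cC$ which have the given values of $x,y$ and satisfy $\theta\leq0$. Define $Q(x,y)$ in the same way with $\theta>0$. Both functions are continuous at $(0,0)$ by dominated convergence. Put
\[
P=P(0,0),\qquad Q=Q(0,0),\qquad G_0=G(0,0).
\]
The regions defining $P$ and $G_0$ have non-empty interior, so $P>0$ and $G_0>0$.

\begin{lem}\label{lem:expansion}
{\rm(i)} As $s\to0$, uniformly for $0\leq c\leq s$,
\[
G(c,s)=G_0-Ps^2-Qc^2+o(s^2),\qquad \Delta(c,s)=(P-Q)(s^2-c^2)+o(s^2).
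\]
{\rm(ii)} There is $\eta>0$ such that, for all $0\leq c\leq s$,
\[
0\leq G(c,s)\leq G_0-\eta\min(s,1)^2,\qquad |\Delta(c,s)|\leq\min(4s^2,8).
\]
\end{lem}

\begin{proof}
We may ignore the set of measure zero where $x=x'$ or $y=y'$, so that $\nu=4$. By \eqref{eq:gamma}, the difference $\gamma(a;0,0)-\gamma(a;c,s)$ takes the following values:
\[
\begin{array}{c|cccc}
&\text{(a)}&\text{(b)}&\text{(c)}&\text{(d)}\\ \hline
\theta\leq0&0&2&2&4\\
\theta>0&0&0&2&2
\end{array}
\]
In case (d) we have $x+y<s$ and $\min(x',y')<s$. The integral of $e^{-|a|}$ over this region is at most $s^3$. Therefore, using Proposition \ref{prop:defect} for the second line,
\begin{align*}
G_0-G(c,s)&=2\iint_{x+y<s}P(x,y)\,dx\,dy+2\iint_{x+y<c}Q(x,y)\,dx\,dy+O(s^3),\\
\Delta(c,s)&=2\iint_{c\leq x+y<s}\bigl(P(x,y)-Q(x,y)\bigr)\,dx\,dy+O(s^3).
\end{align*}
This proves (i).

The table also shows that
\[
G_0-G(c,s)\geq2\iint_{x+y<s}P(x,y)\,dx\,dy
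\]
for all $c\leq s$. The right hand side is non-decreasing in $s$ and is asymptotic to $Ps^2$ as $s\to0$. Together with $\gamma\geq0$, this gives the bounds for $G$. Finally $|\delta|\leq8$ everywhere, and $\delta=0$ unless $x+y<s$, which gives the bound for $\Delta$.
\end{proof}

\begin{propn}\label{prop:limit}
As $m\to\infty$, the sequence $m\,G_0^{-m-1}I_m$ converges to
\[
J=\iint_{0\leq c\leq s}\bigl(2-(Q-P)(s^2-c^2)\bigr)\,e^{-Ps^2-Qc^2}\,dc\,ds .
\]
If $Q\geq6P$ then $J<0$.
\end{propn}

\begin{proof}
By Lemma \ref{lem:expansion}(ii), the region $s\geq1$ in \eqref{eq:Im} contributes $O\bigl(m^2(1-\eta/G_0)^{m-1}\bigr)$ to $m\,G_0^{-m-1}I_m$, and this tends to zero.

In the region $s\leq1$ substitute $(c,s)=(G_0/m)^{1/2}(\tilde c,\tilde s)$. Its contribution becomes
\[
\iint\Bigl(2\,(G/G_0)^m+\frac{m\Delta}{G_0}\,(G/G_0)^{m-1}\Bigr)e^{-c-s}\,d\tilde c\,d\tilde s ,
\]
taken over $0\leq\tilde c\leq\tilde s\leq(m/G_0)^{1/2}$. By Lemma \ref{lem:expansion}(i) the integrand converges pointwise to that of $J$. By Lemma \ref{lem:expansion}(ii) its absolute value is at most $(2+4\tilde s^2)e^{-\eta\tilde s^2/2}$ for $m\geq2$. The first assertion follows by dominated convergence.

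Now suppose that $\lambda=Q/P\geq6$. Substituting $c=us$ and integrating with respect to $s$ gives
\[
PJ=\int_0^1\frac{du}{1+\lambda u^2}-\frac{\lambda-1}{2}\int_0^1\frac{(1-u^2)\,du}{(1+\lambda u^2)^2}.
\]
Call the first integral $K$, so that $K>0$. Integrating the derivative of $u/(1+\lambda u^2)$ shows that
\[
\int_0^1\frac{du}{(1+\lambda u^2)^2}=\frac12\Bigl(K+\frac1{1+\lambda}\Bigr).
\]
Since $\lambda(1-u^2)=(1+\lambda)-(1+\lambda u^2)$, the second integral in the formula for $PJ$ equals $\bigl((\lambda-1)K+1\bigr)/(2\lambda)$. Hence
\[
4\lambda PJ=-(\lambda^2-6\lambda+1)K-(\lambda-1)<0. \qedhere
\]
\end{proof}

It remains to make $Q/P$ large. This is the reason for having many triples $\bp_{ji}$, $\bq_{ji}$, $Z_{ji}$ in each block.

\begin{lem}\label{lem:PQ}
We have
\[
P\leq4^{-k},\qquad P+Q\geq\frac{2\cdot3^{-k}}{(k+1)(k+2)} .
\]
In particular $Q\geq6P$ when $k=30$.
\end{lem}

\begin{proof}
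Put $x=y=0$. For fixed $x',y'$ the integrals over the $k$ quadruples $(p_i,q_i,z_i,z'_i)$ separate. The condition $\theta\leq0$ says that $z_i'\leq\max(p_i,q_i)$ for every $i$. So in the integral defining $P$ each quadruple contributes at most
\[
\iint_{p,q\geq0}e^{-p-q}\bigl(1-e^{-\min(p,q)}\bigr)\bigl(1-e^{-\max(p,q)}\bigr)\,dp\,dq
=\Bigl(\int_0^\infty e^{-p}(1-e^{-p})\,dp\Bigr)^2=\frac14 .
\]
This gives $P\leq4^{-k}$.

In the integral defining $P+Q$ there is no condition on $\theta$. Each quadruple contributes
\[
\iint_{p,q\geq0}e^{-p-q}\bigl(1-e^{-\min(p,q)}\bigr)\bigl(1-e^{-\min(p+x',q+y')}\bigr)\,dp\,dq
\ \geq\ \frac13\bigl(1-e^{-\min(x',y')}\bigr),
\]
because $\iint e^{-p-q}(1-e^{-\min(p,q)})\,dp\,dq=1/3$. Writing $\mu=\min(x',y')$, we obtain
\[
P+Q\geq3^{-k}\int_0^\infty(1-e^{-\mu})^k\,2e^{-2\mu}\,d\mu=\frac{2\cdot3^{-k}}{(k+1)(k+2)} .
\]
Since $(4/3)^5>4$, for $k=30$ we find that $(P+Q)/P>2\cdot4^6/992>8$.
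\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $k=30$. The constants $P$, $Q$ and $G_0$ do not depend on $m$. By Lemma \ref{lem:PQ} and Proposition \ref{prop:limit}, $I_m<0$ for all sufficiently large $m$. The asymptotic formula for $b_n(L)$ is Corollary \ref{cor:asymptotic}. The limit at $T=1$ follows by comparison with the coefficients of $(1-T)^{-d}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:other}]
Fix $m$ with $I_m<0$. Let $F$ be the Lie ring of class $\kappa$ with basis $\be_0,\dots,\be_\kappa$ and brackets $[\be_0,\be_i]=\be_{i+1}$ for $1\leq i<\kappa$. Give $\be_0$ degree $(1,0)$ and $\be_i$ degree $(i-1,1)$ for $i\geq1$. The graded subalgebras $\bigoplus t^{n_i}\oo\be_i$ correspond to the integer points of the cone in $\RR^{\kappa+1}_{\geq0}$ defined by $n_{i+1}\leq n_0+n_i$ for $1\leq i<\kappa$. This cone has non-empty interior.

Grade $L_{m,30}\oplus F$ by the direct sum of the two grading groups. Its graded subalgebras are the direct sums of graded subalgebras of the two factors. So its reduced zeta function is given by the product of the polyhedral function $\varepsilon$ of Proposition \ref{prop:formula} with the indicator function of this cone. The integral in Lemma \ref{lem:count} is then a positive multiple of $I_m$, and the first assertion follows.

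For the second assertion, regard the brackets listed in Definition \ref{def:L} as products and extend them symmetrically. All triple products vanish, so the resulting commutative ring is associative. It has the same grading as $L_{m,30}$, and its graded subalgebras are again described by \eqref{eq:conditions}. By Lemma \ref{lem:loc} it has the same reduced zeta function.
\end{proof}

\section{When the codimension is small}\label{sec:small}

To prove Theorem \ref{thm:small} we describe a subalgebra by its image in the abelianisation and its intersection with the derived algebra, as is done for groups of class two in \cite{GSS}.

\begin{proof}[Proof of Theorem \ref{thm:small}]
Choose a complement $V$ to $L'_\CC$ in $L_\CC$. Giving $V$ degree $1$ and $L'_\CC$ degree $2$ defines a grading. By Lemma \ref{lem:loc}, $b_n(L)$ is the Euler characteristic of the set of pairs of lattices $\Lambda\subseteq V_\oo$ and $M\subseteq(L'_\CC)_\oo$ with
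\[
[\Lambda,\Lambda]\subseteq M,\qquad\codim\Lambda+\codim M=n .
\]

If $M=(L'_\CC)_\oo$ there is no condition on $\Lambda$. By (E2), applied to a maximal torus of $\mathrm{GL}(V)$, these pairs contribute $\binom{N+n-1}{n}$.

Otherwise $M$ lies in a maximal proper sublattice $M_\varphi=\{w:\varphi(w)\in t\oo\}$, for some non-zero linear form $\varphi$ on $L'_\CC$. The image $\overline\Lambda$ of $\Lambda$ in $V_\oo/tV_\oo=V$ is isotropic for $\varphi([\ ,\ ])$. Its codimension is therefore at least half the rank of this form, and so at least $r$. Thus $n\geq r+1$.

Equality holds exactly when $M=M_\varphi$, the form has rank $2r$, and $\Lambda$ is the full inverse image of an isotropic subspace of codimension $r$. Such subspaces contain the radical of the form. They correspond to the Lagrangian subspaces of a symplectic space of dimension $2r$, and the Lagrangian Grassmannian has Euler characteristic $2^r$. By (E1) these pairs contribute $2^r\chi(X_{\min})$ to $b_{r+1}(L)$.
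\end{proof}

\section{Examples}\label{sec:examples}

The two families in this section prove the two parts of Corollary \ref{cor:small}.

\subsection{Curves in Grassmannians}

Let $N\geq6$. Let $L$ be the quotient of the free nilpotent Lie ring $\ZZ^N\oplus\bigwedge^2\ZZ^N$ of class two by a direct summand $E$ of $\bigwedge^2\ZZ^N$ of rank $2N-5$. The alternating forms of rank two on $\CC^N$, up to scalars, make up the Grassmannian $\Gr(2,N)$ in its Pl\"ucker embedding. This has dimension $2N-4$, canonical bundle $\mathcal{O}(-N)$ and degree
\[
C_{N-2}=\frac1{N-1}\binom{2N-4}{N-2}.
\]

The forms of rank two which vanish on $E$ are cut out by $2N-5$ hyperplanes. Rational subspaces are Zariski dense among complex ones, so by Bertini's theorem we can choose $E$ to make this intersection transversal. Then $r=1$, and $X_{\min}$ is a smooth curve of degree $C_{N-2}$ with canonical bundle $\mathcal{O}(N-5)$. Thus $\chi(X_{\min})=-(N-5)C_{N-2}$, and
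\[
b_2(L)=\binom{N+1}{2}-2(N-5)\,C_{N-2}.
\]

When $N=6$ the ring has six generators and seven relations, so its rank is $6+15-7=14$. The curve has degree $14$ and genus $8$. We obtain $b_1(L)=6$ and $b_2(L)=21-28=-7$, which proves Corollary \ref{cor:small}(i). When $N$ increases by one, $C_{N-2}$ at least doubles and $\binom{N+1}{2}$ does not. So $b_2(L)<0$ for every $N\geq6$ and every general choice of the relations.

\subsection{Configurations of lines}\label{sec:lines}

Fix $l\geq3$ and $r\geq1$. Let $Z$ be the torsion-free quotient of the abelian group with generators $\bz_{\alpha\beta}$, for $0\leq\alpha,\beta<l$, and relations
\[
\sum_{\alpha,\beta}i^{\alpha+\beta}\,\bz_{\alpha\beta}=0\qquad(1\leq i\leq2l-3).
\]
Let $L$ be the direct sum of $Z$ with the free abelian group on elements $\bu_{j\alpha}$ and $\bv_{j\alpha}$, for $1\leq j\leq r$ and $0\leq\alpha<l$. Make $Z$ central and put $[\bu_{j\alpha},\bv_{j\beta}]=\bz_{\alpha\beta}$. Here $N=2lr$.

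A linear form on $Z\otimes\CC$ is an $l\times l$ matrix satisfying $2l-3$ linear equations. The associated alternating form has rank $2r$ times the rank of the matrix. A matrix of rank one is, up to a scalar, a pair $([f],[g])$ of non-zero polynomials of degree less than $l$. The equations then say that
\[
f(i)\,g(i)=0\qquad(1\leq i\leq2l-3).
\]
Such pairs exist, so the least rank is $2r$ and the pairs form $X_{\min}$.

Neither polynomial can vanish at $l$ points, so $f$ vanishes at exactly $l-2$ or exactly $l-1$ of the $2l-3$ given points. In each case there are $\binom{2l-3}{l-1}$ choices for this set of zeros. In the first case $[g]$ is determined and $[f]$ runs over a projective line with $l-1$ points removed. In the second case $[f]$ is determined and $[g]$ runs over a projective line. Therefore $\chi(X_{\min})=(5-l)\binom{2l-3}{l-1}$, and
\[
b_{r+1}(L)=\binom{2lr+r}{r+1}-2^r(l-5)\binom{2l-3}{l-1}.
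\]
For fixed $r$ the first term is a polynomial in $l$, while the second grows exponentially. So $b_{r+1}(L)<0$ for large $l$. The earlier coefficients are positive by Theorem \ref{thm:small}, which proves Corollary \ref{cor:small}(ii).

\begin{rmk}
For $r=1$ and $l=6$ this ring has rank $39$ and $b_2(L)=78-252=-174$. The description of $X_{\min}$ remains valid over $\FF_p$ for $p\geq11$, and gives $126(2p-3)$ points.

A subring of finite index determines its image $\Lambda$ in $L/Z$ and its intersection $M$ with $Z$. Each pair with $[\Lambda,\Lambda]\subseteq M$ arises from $|Z:M|^{12}$ subrings. The argument of \S\ref{sec:small} then shows that the number of subrings of index $p^2$ is
\[
\frac{(p^{13}-1)(p^{12}-1)}{(p^2-1)(p-1)}+126\,p^{12}(p+1)(2p-3)\qquad(p\geq11).
\]
This is a polynomial in $p$, and its value at $p=1$ is $-174$.
\end{rmk}

\section*{Index of notation}

\begin{center}
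\begin{tabular}{lll}
$R_L(T)$, $b_n(L)$ & reduced zeta function and its coefficients & \S1\\
$L_{m,k}$ & Lie ring of class two with $m$ blocks & Definition \ref{def:L}\\
$N$, $r$, $X_{\min}$ & invariants of the commutator forms & Definition \ref{def:X}\\
$\cC$, $\theta$, $h$, $h'$, $Y_a$ & exponents and lattices in one block & Definition \ref{def:C}\\
$\cS_{c,s}$ & lattices of type $(c,s)$ in the central plane & \S\ref{sec:stages}\\
$\gamma$, $\delta$ & ordinary contribution of a block, and its correction & \eqref{eq:gamma}, \eqref{eq:delta}\\
$G$, $\Delta$ & integrals of $\gamma$ and $\delta$ & \eqref{eq:GDelta}\\
$I_m$ & leading constant for $L_{m,k}$ & \eqref{eq:Im}\\
$P$, $Q$, $G_0$ & constants in the expansions at $c=s=0$ & \S\ref{sec:large}
\end{tabular}
\end{center}

\end{document}
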